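\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{\bf A Tight $\Theta(\log w\log\log w)$ Bound for\\ Unweighted Layered Graph Traversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the randomized competitive ratio of traversing an unweighted layered graph of width $w$ is $\Theta(\log w\log\log w)$. Both bounds are new. The upper bound improves on the $O(\log^2 w)$-competitive algorithm of Bai, Coester and Cosson \cite{BCC}, and the best previous lower bound was $\Omega(\log w)$.
\end{abstract}

\section{Introduction}

Layered graph traversal is a basic model of searching for a short path without a map. An agent starts at the source of an unknown graph whose nodes are arranged in layers of at most $w$ nodes each. When the agent first reaches a layer, it is shown the next layer and the edges leading to it. It must reach a target in the last layer, and the distance it walks is compared with the length of a shortest path.

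The problem was introduced by Papadimitriou and Yannakakis \cite{PY}. For arbitrary edge lengths it is now well understood. After a long line of work \cite{Fiat,Ram,Bur}, the deterministic competitive ratio is known to be $\Theta(2^w)$ \cite{Fiat,CT}, and Bubeck, Coester and Rabani \cite{BCR22,BCR23} showed that the randomized ratio is $\Theta(w^2)$.

In the {\em unweighted} problem all edges have length one, and layer $t$ consists of the nodes at distance $t$ from the source. Here the deterministic ratio is $2w-1$ (see \cite{BCC}), but the randomized ratio has remained open. Cosson and Massouli\'e \cite{CM24} obtained the first sublinear bound, $O(\sqrt w)$. Bai, Coester and Cosson \cite{BCC} then gave an $O(\log^2 w)$-competitive algorithm based on entropy maximization. The known lower bound, $\Omega(\log w)$, already holds for $w$ long disjoint paths that end one after another in random order.

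Several related gaps between a logarithm and its square have been closed at the upper end. This happened for metrical task systems \cite{BCLL,BCR23} and, in recent preprints, for the $k$-server problem \cite{BCR23,OAI} and asynchronous collective tree exploration \cite{CM25,CM26}.

\subsection{Our Result}

For unweighted layered graphs the answer lies strictly inside the gap.

\begin{thm}\label{thm:main}
The randomized competitive ratio of unweighted layered graph traversal with width $w\ge3$, against an oblivious adversary, is $\Theta(\log w\log\log w)$. The upper bound needs no additive constant. The lower bound holds on trees, even if an additive constant is allowed.
\end{thm}

Our algorithm resembles the recursive allocation scheme that Bansal, Buchbinder, M\k{a}dry and Naor \cite{BBMN}, following \cite{BBBT,CMP}, used for the $k$-server problem. In that scheme each node of a hierarchy divides a fractional resource among its children by a multiplicative rule, driven by the values of the children's own subproblems. The analysis separates two kinds of cost. Changes of value pass up the hierarchy almost without loss, while movement costs add up over the levels. It then remains to make the number of levels small. We work on a tree that keeps growing, so that there is no fixed hierarchy to preprocess. There are three parts.

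\begin{enumerate}
\item We prove a guarantee of this kind for a recursive soft-maximum rule. The movement in any one layer is bounded by the change in the value of the root, however many branchings lie in between. The rule itself is known. It maximizes a weighted conditional entropy, as in Coester and Lee \cite{CL}, and one choice of its parameters gives the algorithm of \cite{BCC}. Using the optimal value as a potential also follows \cite{CM24,BCC}.

\item We reduce the number of distance scales over which movement adds up to $O(\log\log w)$. Each scale runs its own copy of the rule, and this copy ignores all branchings that are smaller by more than a polylogarithmic factor. The copies are nevertheless close enough to be spliced into one algorithm.

\item We show that movement does add up over $\Theta(\log\log w)$ scales. We use an idea of \cite{BCR23}: copies of a hard instance advance at random, and those that get ahead are discarded. We also use their device of cutting an instance into pieces that stay hard when the algorithm may pay to escape. In an unweighted graph no branch can get ahead in depth, so our copies race through sequences of {\em deletions} instead.
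\end{enumerate}

Section~\ref{s:overview} states these steps formally and derives Theorem~\ref{thm:main} from them.

\subsection{Preliminaries}

\paragraph{The active tree.}
Let $r$ be the source and $D$ the distance to the target. When a node is revealed, we give it a parent in the preceding layer by a fixed rule. The agent uses only these edges. When the target is revealed, we discard the other nodes of its layer. The {\em active tree} $T_t$ consists of layer $t$ and its ancestors. It has at most $w$ leaves, all at depth $t$. The {\em height} $h(u)$ of a node is its distance to the leaves below it, and $T(v)$ is the subtree rooted at $v$.

\paragraph{Policies.}
A {\em policy} $p$ gives each internal node $u$ a probability distribution $(p_c)$ on its children $c$. Its entropy at $u$ is $H_u=\sum_c p_c\ln(1/p_c)$. For $u\in T(v)$, let $x_{u|v}$ be the product of the probabilities on the path from $v$ down to $u$. The {\em mass} of $u$ is $x_u=x_{u|r}$. Sums involving $H_u$ always range over internal nodes. In a tree with at most $w$ leaves,
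\begin{equation}\label{eq:chain}
\sum_{u\in T(v)}x_{u|v}H_u\le\ln w\qquad\text{and}\qquad\sum_u H_u\le w.
\end{equation}
The first bound is the chain rule for entropy. The second holds because a node with $b$ children has $H_u\le b-1$.

\paragraph{The fractional view.}
A fractional algorithm chooses a policy on each $T_t$. Changing the masses from $x$ to $x'$ costs
\[
\|x-x'\|=\sum_u|x_u-x'_u|,
\]
where absent nodes have mass zero. This is the earthmover distance between the two leaf distributions. An agent that samples each move from an optimal coupling therefore has expected cost equal to the fractional cost (see \cite{BCR22,BCC}).

\paragraph{The allocation rule.}
Suppose that each leaf $z$ of a rooted tree has a {\em value} $F_z=f_z$, and each internal node $u$ has a {\em temperature} $\theta_u>0$. The allocation rule defines the remaining values and a policy by
\begin{equation}\label{eq:rule}
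F_u=\theta_u\ln\sum_{c}e^{F_c/\theta_u},\qquad p_c=e^{(F_c-F_u)/\theta_u},
\end{equation}
where $c$ ranges over the children of $u$. We allow $f_z=-\infty$ for some, but not all, leaves. This means removing those leaves and every node left without a leaf below it. The root value and the masses are then the limits of those for finite $f_z$.

\paragraph{The deletion game.}
A {\em regular tree} with degrees $b_1,\dots,b_L$ has its leaves at level $0$ and its root at level $L$, and each node at level $i$ has $b_i$ children. Given $0<\delta_1\le\dots\le\delta_L$, two leaves whose lowest common ancestor is at level $i$ are at distance $\delta_i$.

A {\em deletion process} is a finite sequence of moves. Each move draws a random outcome, whose distribution may depend on earlier outcomes, and announces it. It then deletes a possibly empty set of leaves determined by the outcomes so far. Nodes left without a leaf below them disappear, and some leaf always remains. A {\em player} sees the outcomes, may move at any time, and must move to a remaining leaf after each deletion of its own leaf. It pays the distance it travels.

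\section{Overview of Our Approach}\label{s:overview}

\paragraph{The allocation rule.}
Section~\ref{s:rule} bounds the movement of the rule by the change in its value.

\begin{thm}\label{thm:stable}
Apply \eqref{eq:rule} to a tree with root $r$, once with parameters $(\theta,f)$ and once with $(\theta',f')$, where $\theta\le\theta'$ and $f\le f'$ at every node. Suppose that in both cases the temperatures are at least $\theta_*>0$ and do not increase along root-to-leaf paths. Then
\[
\sum_{z\text{ leaf}}|x_z-x'_z|\le\frac{2(F'_r-F_r)}{\theta_*}.
\]
\end{thm}

\paragraph{From allocation to traversal.}
Section~\ref{s:upper} combines one copy of the rule per scale.

\begin{thm}\label{thm:upper}
There is a fractional algorithm, with random parameters, whose expected cost on every instance of width $w\ge3$ and depth $D$ is $O(D\log w\log\log w)$.
\end{thm}

\paragraph{Hard instances.}
Section~\ref{s:lower} first shows that the cost of the deletion game can be quadratic in the number of levels that are thinned out.

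\begin{thm}\label{thm:game}
There is an integer $a\ge2$ with the following property. Let $L\ge1$ and $K=8L2^L$. Consider a regular tree with $L$ levels and a set $I$ of levels. Suppose that for each $i\in I$ we have $\delta_i\ge2^i$, and $\log_2b_i$ is an integer that is at least $2aK/2^i+2L^2$. Then there is a deletion process such that:
\begin{enumerate}
\item every player, from every starting leaf, pays at least $|I|^2K/2$ in expectation;
\item the final tree is always regular, with degree $b_i2^{-2aK/2^i}$ for $i\in I$ and $b_i$ for $i\notin I$.
\end{enumerate}
\end{thm}

Repeating this process while the tree grows back gives the following.

\begin{thm}\label{thm:lower}
For each $L\ge1$ there are integers $D_L$ and $w_L$, with $\log w_L=\Theta(L^22^L)$, and a random unweighted layered tree of depth $D_L$ and width at most $w_L$, on which every deterministic algorithm has expected cost $\Omega(L^32^L)\cdot D_L$. The last layer consists of the target alone.
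\end{thm}

\paragraph{Combining the parts.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:upper} and the fractional view. For the lower bound we may assume that $w$ is large. Take the largest $L$ with $w_L\le w$. Then $\log w=\Theta(L^22^L)$, so $L^32^L=\Theta(\log w\log\log w)$. By averaging over its random bits, Theorem~\ref{thm:lower} applies to any randomized algorithm as well. Concatenating independent instances makes the depth arbitrarily large, so an additive constant does not help.
\end{proof}

\section{The Allocation Rule}\label{s:rule}

\subsection{Bounding the Movement}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By taking limits we may assume that all leaf values are finite. Interpolate linearly from $(\theta,f)$ to $(\theta',f')$, and denote derivatives by dots. The conditions on the temperatures hold throughout. Differentiating \eqref{eq:rule} gives $\dot F_u=\sum_cp_c\dot F_c+\dot\theta_uH_u$. Hence $\dot F_u\ge0$ for all $u$, and
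\begin{equation}\label{eq:rootder}
\dot F_r=\sum_zx_z\dot f_z+\sum_ux_u\dot\theta_uH_u.
\end{equation}
Let $r=u_0,\dots,u_n=z$ be the path to a leaf, and abbreviate the subscript $u_j$ to $j$. Since $\ln x_z=\sum_{j<n}(F_{j+1}-F_j)/\theta_j$,
\[
\frac{\dot x_z}{x_z}=\sum_{j<n}\frac{\dot F_{j+1}-\dot F_j}{\theta_j}+\sum_{j<n}\frac{\dot\theta_j}{\theta_j}\ln\frac1{p_{j+1}}.
\]
The first sum equals
\[
\frac{\dot f_z}{\theta_{n-1}}-\frac{\dot F_0}{\theta_0}-\sum_{0<j<n}\dot F_j\Bigl(\frac1{\theta_j}-\frac1{\theta_{j-1}}\Bigr),
\]
which is at most $\dot f_z/\theta_*$ because $\theta_j\le\theta_{j-1}$. Therefore
\[
\max\{\dot x_z,0\}\le\frac{x_z}{\theta_*}\Bigl(\dot f_z+\sum_{j<n}\dot\theta_j\ln\frac1{p_{j+1}}\Bigr).
\]
By \eqref{eq:rootder}, the right side sums over $z$ to $\dot F_r/\theta_*$. As $\sum_z\dot x_z=0$, we get $\sum_z|\dot x_z|\le2\dot F_r/\theta_*$. Integrating proves the theorem.
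\end{proof}

We will apply the theorem to the part of a larger tree between a node $v$ and a layer $Z$ below it. The values that the rule computes on $Z$ then serve as the leaf values.

\subsection{The Value as a Maximum}

From now on the leaves of the whole tree have value $0$. Node $u$ has temperature $\theta(h(u))$, for a non-decreasing function $\theta$ with $\theta(0)=0$. A node of temperature zero gets value $0$ and splits its mass uniformly. For a function $\phi$ and a policy $q$, put
\[
S_v(\phi,q)=\sum_{u\in T(v)}\phi(h(u))\,x_{u|v}H_u,
\]
with masses and entropies taken under $q$.

\begin{lem}\label{lem:var}
The policy $p$ of the rule satisfies $F_v=S_v(\theta,p)=\max_qS_v(\theta,q)$ for every node $v$. In particular, $0\le F_v\le\theta(h(v))\ln w$.
\end{lem}
\begin{proof}
At temperature zero all three quantities vanish. Otherwise use induction and the Gibbs variational principle: the maximum of $\sum_cq_cF_c+\theta_v\sum_cq_c\ln(1/q_c)$ over distributions $(q_c)$ is the value $F_v$ in \eqref{eq:rule}, and it is attained at $(p_c)$. The last claim follows from \eqref{eq:chain}.
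\end{proof}

It follows that removing leaves cannot increase the value of a surviving node, and raising temperatures cannot decrease it.

\section{Fractional Traversal of Layered Trees}\label{s:upper}

In this section we prove Theorem~\ref{thm:upper}.

\subsection{Description of the Algorithm}

Set
\[
J=\lceil\log_2(24\ln^2w)\rceil,\qquad\beta=1/J,\qquad\alpha=1-\beta.
\]
Since $w\ge3$, we have $J\ge5$. For each {\em scale} $i\ge0$ define the cutoff $m_i=2^{i-J}$, and let
\[
\theta(h)=h^\alpha,\qquad\theta^i(h)=\max\{h^\alpha-m_i^\alpha,0\}.
\]
We write $F^i,p^i,x^i,H^i$ for the values, policy, masses and entropies of the rule with temperatures $\theta^i$. The symbols $F,p,x,H$ refer to the rule with temperatures $\theta$, which is used only in the analysis. Note that $(m_i/2^i)^\alpha=2^{1-J}$, so
\begin{equation}\label{eq:temp}
\theta^i(h)\ge2^{i\alpha}/2\qquad\text{for }h\ge2^i.
\end{equation}

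\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
{\bf Fractional Traversal Algorithm.}

For each $i\ge0$ choose, once, a uniformly random integer $a_i\in[2^i,2^{i+1})$. Thus $a_0=1$.

At time $t$, {\em band $i$} consists of the nodes of $T_t$ with height in $[a_i,a_{i+1})$. Each node of band $i$ divides its mass among its children according to the policy $p^i$ of $T_t$.
\end{minipage}}
\medskip

We denote the masses of the algorithm by $y$.

\paragraph{Intuition.}
The following informal account is not used in the proofs. By Theorem~\ref{thm:stable}, a unit change of value causes movement of about $2^i/2^{i\alpha}=2^{i\beta}$ at scale $i$. Value is created only by growth, and a unit of entropy at height $h$ creates it at rate about $h^{-\beta}$. So scale $i$ charges this entropy $(2^i/h)^\beta$ per step. For the scales below $h$ the charges form a geometric series with sum $O(1/\beta)$. For the scales above $h$ they grow, but the cutoff stops them after $J$ scales. With $\beta=1/J$ both parts are $O(J)$, and the total entropy is at most $\ln w$.

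\subsection{Comparing the Scales}

We first show that the cutoff has little effect at the heights where $p^i$ is used. Let $\eta=1/(6\ln w)$.

\begin{lem}\label{lem:local}
If $h(u)\ge2^i$, then every child $c$ of $u$ satisfies
\begin{equation}\label{eq:logs}
e^{-\eta}\ln(1/p_c)\le\ln(1/p^i_c)\le e^{\eta}\ln(1/p_c).
\end{equation}
Moreover, $H^i_u\le2H_u$ and $\sum_c|p^i_c-p_c|\le H_u/2$.
\end{lem}
\begin{proof}
Write $\tau=\theta(h(u))$ and $\tau'=\theta^i(h(u))=\tau-m_i^\alpha$. Since $0\le\theta-\theta^i\le m_i^\alpha$, Lemma~\ref{lem:var} and \eqref{eq:chain} give $0\le F_c-F^i_c\le m_i^\alpha\ln w$ and $0\le F^i_c\le\tau'\ln w$. In the identity
\[
\frac{F_c}{\tau}-\frac{F^i_c}{\tau'}=\frac{F_c-F^i_c}{\tau}-\frac{F^i_c}{\tau'}\cdot\frac{m_i^\alpha}{\tau},
\]
both terms on the right thus lie between $0$ and $2^{1-J}\ln w\le\eta/2$. Now
\[
1/p_c-1=\sum_{c'\ne c}e^{(F_{c'}-F_c)/\tau},
\]
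so $1/p_c-1$ and $1/p^i_c-1$ are within a factor $e^\eta$ of each other. This gives $p^i_c\le e^\eta p_c$. It also gives \eqref{eq:logs}, because $\ln(1+e^\eta s)\le e^\eta\ln(1+s)$ for $s\ge0$. Hence $H^i_u\le e^{2\eta}H_u\le2H_u$. Finally, as $\eta\le1/6$,
\[
|p^i_c-p_c|\le\max\{p^i_c,p_c\}\,|\ln p^i_c-\ln p_c|\le e^\eta(e^\eta-1)\,p_c\ln\frac1{p_c}\le\frac12\,p_c\ln\frac1{p_c}.\qedhere
\]
\end{proof}

Call a policy {\em admissible} if every internal node $u$ follows $p^j$ for some $j$ with $2^j\le h(u)$. The policy of the algorithm is admissible.

\begin{lem}\label{lem:mass}
The masses $y$ of an admissible policy satisfy $y_v\le e(x_v+w^{-3})$ for every $v$. If all proper ancestors of $v$ have height at least $2^i$, then also
\[
x^i_v\le e(x_v+w^{-3})\qquad\text{and}\qquad y_v\le e(x^i_v+w^{-3}).
\]
\end{lem}
\begin{proof}
Sum \eqref{eq:logs} along the path to $v$. This shows that $\ln(1/y_v)$ is within a factor $e^\eta$ of $\ln(1/x_v)$. Under the extra hypothesis, so is $\ln(1/x^i_v)$. In each of the three claims, the mass $s'$ on the left and the mass $s$ on the right therefore satisfy
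\[
s'\le s^{e^{-2\eta}}\le s^{1-2\eta}\le(s+w^{-3})^{1-2\eta}\le w^{6\eta}(s+w^{-3})=e(s+w^{-3}).\qedhere
\]
\end{proof}

\subsection{Cost Accounting}

We pass from time $t-1$ to time $t$ in three steps. By the triangle inequality it suffices to bound their costs separately.
\begin{enumerate}
\item {\em Pruning.} Remove the nodes of $T_{t-1}$ that have no descendant in layer $t$, and recompute the policies $p^i$. Call the resulting tree $T_t^-$.
\item {\em Growth.} Attach layer $t$, so that all heights increase by one, and recompute the policies $p^i$. Every old internal node stays in its band, and the old leaves join band $0$.
\item {\em Promotion.} For each $i\ge1$, move the layer whose height is now $a_i$ from band $i-1$ to band $i$.
\end{enumerate}
The policy is admissible after each step. At all times the heights in band $i$ lie in $[2^i,2^{i+2})$.

\paragraph{Charging movement to bands.}
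Consider any partition of the internal layers of a tree into groups of consecutive layers. For a node $v$ in the top layer of a group, let $Q_v$ be the distribution that a policy, started at $v$, induces on the layer just below the group.

\begin{lem}\label{lem:hybrid}
Two policies on the same tree, with masses $y$ and $y'$, satisfy
\[
\|y-y'\|\le\sum_vh(v)\,y'_v\,\|Q_v-Q'_v\|_1,
\]
where $v$ ranges over the top layers of all groups.
\end{lem}
\begin{proof}
Replace the first policy by the second one group at a time, from the root down. When the group of $v$ is replaced, $v$ already has mass $y'_v$. In each of the $h(v)$ layers below $v$, the distribution conditioned on $v$ is the image of $Q_v$ before the replacement, and of $Q'_v$ after it, under the same stochastic map. Such a map does not increase $\ell_1$ distances.
\end{proof}

\paragraph{Charging value to entropy.}
Define
\[
\omega_i(h)=\min\bigl\{(h/m_i)^\alpha,\,(m_i/h)^\beta\bigr\},\qquad
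E_i(t)=\sum_{u\in T_t}(x_u+w^{-3})\,H_u\,\omega_i(h(u)).
\]
For fixed $h$, the numbers $\omega_i(h)$ form at most two geometric series. Since $1-2^{-s}\ge s/2$ on $[0,1]$, their sum is at most $2/\alpha+2/\beta\le2J+4$. By \eqref{eq:chain},
\begin{equation}\label{eq:budget}
\sum_{i\ge0}E_i(t)\le(2J+4)(\ln w+1).
\end{equation}
For $v\in T_t^-$, let $g^i_v\ge0$ be the increase of $F^i_v$ in the growth step at time $t$. In the next lemma all other quantities refer to $T_t$.

\begin{lem}\label{lem:growth}
If $h(v)\le2^{i+2}$, then $g^i_v\le8\cdot2^{-i\beta}S_v(\omega_i,p)$. At the root we always have $g^i_r\le8e\cdot2^{-i\beta}E_i(t)$.
\end{lem}
\begin{proof}
Let $\phi(h)=\theta^i(h)-\theta^i(h-1)$ for $h\ge1$. The new policy $p^i$, restricted to $T_t^-$, is a candidate in Lemma~\ref{lem:var} for the old value. Hence $g^i_v\le S_v(\phi,p^i)$.

We have $\phi(h)=0$ for $h\le m_i$, and always $\phi(h)\le h^\alpha-(h-1)^\alpha\le h^{-\beta}$. As $m_i^{-\beta}=2\cdot2^{-i\beta}$, it follows that $\phi\le2\cdot2^{-i\beta}\psi$, where
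\[
\psi(h)=\min\{(h/m_i)^\alpha,1\}=\frac{\theta(h)-\theta^i(h)}{m_i^\alpha}.
\]
Near the cutoff, $p^i$ may be very different from $p$. However, Lemma~\ref{lem:var} gives both
\[
S_v(\theta,p^i)\le S_v(\theta,p)\qquad\text{and}\qquad S_v(\theta^i,p^i)\ge S_v(\theta^i,p).
\]
Subtracting yields $S_v(\psi,p^i)\le S_v(\psi,p)$. For $h\le2^{i+2}$ we have $(m_i/h)^\beta\ge1/4$, and so $\psi(h)\le4\omega_i(h)$. Thus
\begin{equation}\label{eq:low}
S_v(\phi,p^i)\le8\cdot2^{-i\beta}S_v(\omega_i,p)\qquad\text{if }h(v)\le2^{i+2}.
\end{equation}
This proves the first claim.

For the second, let $V$ be the set of highest nodes of height less than $2^i$. Then
\[
S_r(\phi,p^i)=\sum_{u:\,h(u)\ge2^i}\phi(h(u))\,x^i_uH^i_u+\sum_{v\in V}x^i_v\,S_v(\phi,p^i).
\]
In the first sum, $\phi(h)\le h^{-\beta}=2\cdot2^{-i\beta}\omega_i(h)$, and $x^i_uH^i_u\le2e(x_u+w^{-3})H_u$ by Lemmas~\ref{lem:local} and~\ref{lem:mass}. In the second sum, use \eqref{eq:low} and the bound $x^i_vx_{u|v}\le e(x_u+w^{-3})$, which follows from Lemma~\ref{lem:mass}. In both cases node $u$ contributes at most $8e\cdot2^{-i\beta}$ times its term in $E_i(t)$.
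\end{proof}

\subsection{Competitive Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We treat the three steps in turn. For a non-empty band $i$, let $V_i$ be its top layer and $Z_i$ the layer just below the band.

\paragraph{Growth.}
The new layer contributes $1$ to the cost. For the other layers, apply Lemma~\ref{lem:hybrid} on $T_t^-$ with the bands as groups. Let $v\in V_i$. In the rule of scale $i$, neither the temperatures in the band nor the values on $Z_i$ decrease. Theorem~\ref{thm:stable}, applied between $v$ and $Z_i$, and \eqref{eq:temp} give $\|Q_v-Q'_v\|_1\le4\cdot2^{-i\alpha}g^i_v$. By Lemmas~\ref{lem:mass} and~\ref{lem:growth}, band $i$ contributes at most
\[
2^{i+2}\sum_{v\in V_i}e(x_v+w^{-3})\cdot4\cdot2^{-i\alpha}\cdot8\cdot2^{-i\beta}S_v(\omega_i,p)\le128e\,E_i(t).
\]

\paragraph{Pruning.}
Primes now denote quantities after pruning. Extend the new policies to $T_{t-1}$ so that removed nodes have mass zero. By Lemmas~\ref{lem:hybrid} and~\ref{lem:mass}, band $i$ contributes at most
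\begin{equation}\label{eq:prune}
2^{i+2}e\sum_v(x^i_v)'\,\|Q_v-Q'_v\|_1\;+\;2^{i+2}e\,w^{-3}\sum_v\|Q_v-Q'_v\|_1,
\end{equation}
where $v$ ranges over the surviving nodes of $V_i$.

Consider the first term. Inside band $i$ the algorithm follows $p^i$, so $x^i_vQ_v$ lists the masses $x^i_z$ of the nodes $z\in Z_i$ below $v$. The same holds after pruning. By the triangle inequality,
\[
\sum_v(x^i_v)'\,\|Q_v-Q'_v\|_1\le\sum_{z\in Z_i}|x^i_z-(x^i_z)'|+\sum_{v\in V_i}|x^i_v-(x^i_v)'|\le2\sum_{z\in Z_i}|x^i_z-(x^i_z)'|.
\]
Let $d_i(t)\ge0$ be the decrease of $F^i_r$ in this step. Apply Theorem~\ref{thm:stable} between $r$ and $Z_i$, giving removed nodes of $Z_i$ the value $-\infty$. With \eqref{eq:temp}, it bounds the last expression by $8\cdot2^{-i\alpha}d_i(t)$. So the first term of \eqref{eq:prune} is at most $32e\cdot2^{i\beta}d_i(t)$.

The value $F^i_r$ starts at zero, stays non-negative, and increases only in growth steps. By Lemma~\ref{lem:growth},
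\[
\sum_td_i(t)\le8e\cdot2^{-i\beta}\sum_tE_i(t).
\]
The first terms for band $i$ therefore sum over time to $O(\sum_tE_i(t))$.

For the second term, let $n_t$ be the number of nodes removed at time $t$. If a node $u$ loses a child, then a path of $h(u)$ nodes is removed, so $h(u)\le n_t$. Thus, if $m_i\ge n_t$, every node with positive temperature under $\theta^i$ keeps all its children, and $p^i$ does not change in band $i$. Only scales with $2^i<2^Jn_t$ remain. For each of them the sum in the second term is at most $2w$, so together they contribute at most $16e\cdot2^Jn_t/w^2$. Since $\sum_tn_t\le wD$ and $2^J\le48\ln^2w$, the total over time is $O(D)$.

\paragraph{Promotion.}
Apply Lemma~\ref{lem:hybrid} with single layers as groups. A promoted node $v$ has $h(v)=a_i\ge2^i$ and switches from $p^{i-1}$ to $p^i$. By Lemma~\ref{lem:local}, its distribution changes by at most $H_v$ in $\ell_1$. By Lemma~\ref{lem:mass}, it contributes at most $h(v)\cdot e(x_v+w^{-3})H_v$. This bound does not depend on the random thresholds. A node with height in $[2^i,2^{i+1})$ is promoted with probability at most $2^{-i}\le2/h(v)$. By \eqref{eq:chain}, the expected cost of the step is at most $2e(\ln w+1)$.

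\medskip
Adding the three bounds and using \eqref{eq:budget}, the expected total cost is
\[
O\Bigl(D\log w+\sum_{t=1}^D\sum_{i\ge0}E_i(t)\Bigr)=O(DJ\log w)=O(D\log w\log\log w).\qedhere
\]
\end{proof}

\noindent{\em Remark.} The width need not be known in advance. Start with the guess $3$. Whenever a layer exceeds the guess, square it, return to the source and replay the input. The bounds for successive guesses grow geometrically, so only a constant factor is lost.

\section{The Lower Bound}\label{s:lower}

\subsection{The Deletion Game}

We cut a deletion process into a fixed number of consecutive {\em stages}. Whether a stage has ended is always determined by the outcomes so far. The next definition and lemma adapt the escape price of \cite{BCR23}.

\begin{defn}
A stage is {\em $(c,P)$-hard} if the following holds conditioned on any history before it. Every player, starting at any remaining leaf, pays at least $c$ in expectation during the stage, even if it may quit at any moment for a payment of $P$.
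\end{defn}

A stage stays hard if $P$ is increased or if further moves are appended to it.

\begin{lem}\label{lem:merge}
The union of $g$ consecutive $(c,P)$-hard stages is $(gc,P+gc)$-hard.
\end{lem}
\begin{proof}
Fix a player for the union. If it quits before stage $s$, let $X_s=c$. Otherwise let $X_s$ be its movement cost in stage $s$, plus $P$ if it quits in that stage. Hardness gives $\mathbb E X_s\ge c$. The player pays at least $\sum_sX_s$, because quitting costs $P+gc$.
\end{proof}

We now fix the constant in Theorem~\ref{thm:game}. Let $a\ge2$ be an integer such that
\begin{equation}\label{eq:binomial}
\Pr\bigl[\mathrm{Bin}(2(j+1)^2,\tfrac12)\le j^2\bigr]\ge2^{-a}\qquad\text{for all }j\ge1.
\end{equation}
Such an integer exists. Each of these probabilities is positive, and by the central limit theorem they converge to the probability that a standard normal variable is at most $-2\sqrt2$.

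\begin{proof}[Proof of Theorem~\ref{thm:game}]
For $1\le j\le L$ let $K_j=K-4(j-1)2^L$. This is a multiple of $2^L$, and $K_j\ge K/2$. By induction on $i$ we construct a process for a subtree rooted at level $i$. It always ends with the degrees prescribed by the theorem, and it has the following property.

\begin{quote}
$(*)$ Suppose that $I\cap\{1,\dots,i\}$ has $j\ge1$ elements, the largest being $i^*$, and let $\Delta=2^{i^*}$. Then the process consists of $4j^2K_j/\Delta$ stages, each of them $(\Delta/4,\Delta)$-hard.
\end{quote}

For $i=L$ this gives expected cost at least $|I|^2K_{|I|}\ge|I|^2K/2$, as required. If $I\cap\{1,\dots,i\}$ is empty, we delete nothing. Otherwise, call the subtrees rooted at the children of the level-$i$ node {\em copies}. There are three cases.

\paragraph{Level $i$ is not in $I$.}
Identify the copies by isomorphisms. Run the process for level $i-1$ in all of them simultaneously, with the same outcomes. Projecting a player onto a single copy does not increase its cost, since $\delta_i$ is at least every distance inside a copy. So $(*)$ is inherited.

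\paragraph{Level $i$ is the smallest element of $I$.}
Here $\Delta=2^i$. Each of $4K/\Delta$ stages deletes a uniformly random half of the remaining copies. With probability $1/2$ this includes the copy where the player started the stage, and the player then pays at least $\Delta$. The number of copies shrinks by the factor $2^{4K/\Delta}\le2^{2aK/\Delta}$. At the end of the last stage we delete further copies to reach the prescribed degree.

\paragraph{Level $i$ is in $I$, and $j\ge1$ elements of $I$ are smaller.}
Again $\Delta=2^i$. The process for one copy has $4j^2K_j/\Delta'$ stages that are $(\Delta'/4,\Delta')$-hard, for a power of two $\Delta'\le\Delta/2$. Merge them into {\em blocks} of $2\Delta/\Delta'$ stages. There are $2j^2K_j/\Delta$ blocks, and by Lemma~\ref{lem:merge} each is $(\Delta/2,\Delta)$-hard. Every copy will run its blocks in order, with its own independent randomness.

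The new process has $R=2K_{j+1}/\Delta$ {\em rounds}, each with $m=2(j+1)^2$ stages. A round proceeds as follows.
\begin{enumerate}
\item Put all remaining copies in one class.
\item In each of the $m$ stages, select a uniformly random half of every class. The selected copies, one after another, run their next block. Then split every class into its selected and unselected halves.
\item At the end of the last stage, keep a fraction $2^{-a}$ of the copies, all of which were selected at most $j^2$ times in this round. Delete the other copies. Let each kept copy run further blocks until it has run exactly $j^2$ in this round.
\end{enumerate}
At the end of the last round, the remaining copies finish their processes, and we delete further copies to reach the prescribed degree. These moves belong to the last stage.

We check that this is well defined. The $R$ rounds reduce the number of copies by the factor $2^{aR}\le2^{2aK/\Delta}$. So every round starts with a number of copies that is a power of two and at least $2^{2L^2+a}$. As $m\le2L^2$, the classes can be halved $m$ times. Each of the $2^m$ selection patterns then occurs equally often, so \eqref{eq:binomial} provides enough copies to keep. Finally, no copy runs out of blocks, since during the rounds it uses at most
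\[
(R-1)j^2+m\le(R+7)j^2\le2j^2K_j/\Delta
\]
of them. Here we used $m\le8j^2$ and $2K_j/\Delta-R=8\cdot2^L/\Delta\ge8$.

The number of stages is $Rm=4(j+1)^2K_{j+1}/\Delta$, as $(*)$ requires. To prove hardness, condition on the history before a stage, and let $A$ be the copy in which the player starts. It is selected with probability $1/2$. Condition further on a selection that includes $A$, and on the outcomes of the blocks run by the other selected copies. These outcomes are independent of the block of $A$. Leaving $A$ costs at least $\delta_i\ge\Delta$, so we may regard it as quitting. The player thus acts as a player for one $(\Delta/2,\Delta)$-hard block of $A$, and pays at least $\Delta/2$ in expectation. Hence the stage is $(\Delta/4,\Delta)$-hard.
\end{proof}

\subsection{From Deletions to Layered Trees}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $K=8L2^L$, $B=2^{aK+2L^2}$ and $M=w_L=B^L$. Then $\log w_L=\Theta(L^22^L)$. The instance has {\em epochs} $t=0,\dots,2^L-1$ of $2M$ layers each, followed by one layer that contains only the target. Thus $D_L=2M2^L+1$.

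We maintain an auxiliary tree with $L$ levels whose leaves are the nodes of the current layer. Between epochs it is regular. Initially all its degrees are $1$, and its only leaf is the source.

\paragraph{First half of an epoch.}
Let $\nu$ be the largest $i\le L$ such that $2^i$ divides $t$. In the first layer of epoch $t$ we {\em renew} the levels $1,\dots,\nu$. Below each auxiliary node of level $\nu$, one leaf receives $B^\nu$ children in the layered tree, and the other leaves receive none. In the auxiliary tree these children become the leaves of a complete $B$-ary tree below that node. In the next $M-1$ layers every node has exactly one child. No auxiliary degree ever exceeds $B$, so the width is at most $M$.

Level $i$ was last renewed in epoch $t-(t\bmod2^i)$. Two nodes of the current layer whose auxiliary lowest common ancestor is at level $i$ diverged in the layered tree at the start of that epoch. For the rest of epoch $t$, their distance in the layered tree is therefore at least $M\delta_i$, where
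\[
\delta_i=2\bigl((t\bmod2^i)+1\bigr).
\]
These numbers are non-decreasing in $i$.

\paragraph{Second half of an epoch.}
Let $I_t=\{i\in\{1,\dots,L\}:t\bmod2^i\ge2^{i-1}\}$. For $i\in I_t$ we have $\delta_i\ge2^i$. We run the process of Theorem~\ref{thm:game} on the auxiliary tree with $I=I_t$. To see that it applies, note that a level $i\in I_t$ has been thinned in at most $2^{i-1}-1$ earlier epochs since its last renewal. Hence $\log_2b_i$ is an integer, and
\[
\log_2b_i\ge aK+2L^2-(2^{i-1}-1)\frac{2aK}{2^i}=2L^2+\frac{2aK}{2^i}.
\]
Each non-empty deletion takes one layer, in which the deleted leaves get no child and all others get one. There are fewer than $M$ such deletions. We pad the second half to $M$ layers by extending all paths.

\paragraph{The cost.}
An agent that goes from a node $u$ to a node $v$ of the next layer walks at least the distance from $u$ to the parent of $v$. So in the second half of each epoch, the agent induces a player of the deletion game and pays at least $M$ times as much as that player. The size of $I_t$ is the number of ones in the binary expansion of $t$, whose average is $L/2$. By Theorem~\ref{thm:game} and convexity, the expected cost of the agent is at least
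\[
M\sum_{t=0}^{2^L-1}\frac{|I_t|^2K}{2}\ge\frac{M2^LL^2K}{8}\ge\frac{L^2K}{24}\,D_L=\frac{L^32^L}{3}\,D_L.\qedhere
\]
\end{proof}

\end{document}
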